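\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,mathtools,mathrsfs,enumitem}
\newenvironment{enumerate-(a)}{\begin{enumerate}[label={\upshape (\alph*)}, leftmargin=2pc]}{\end{enumerate}}
\newenvironment{enumerate-(i)}{\begin{enumerate}[label={\upshape (\roman*)}, leftmargin=2pc]}{\end{enumerate}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pre}[2]{\prescript{#1}{}{#2}}
\newcommand{\setof}[2]{\{ #1 \mid #2 \}}
\newcommand{\seqof}[2]{\langle #1 \mid #2 \rangle}
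\newcommand{\eq}[1]{{\boldsymbol [}{#1}{\boldsymbol ]}}
\newcommand{\markdef}[1]{\textbf{#1}}
\newcommand{\density}{\mathscr{D}}
\newcommand{\alg}{\mathfrak{A}}
\newcommand{\cont}{\mathfrak{c}}
\DeclareMathOperator{\MALG}{\textrm{\scshape Malg}}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\col}{col}
\renewcommand{\restriction}{\mathpunct{\upharpoonright}}
\usepackage{hyperref}

\title{Linear liftings and exceptional points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In \( \mathsf{ZFC} \) there is a probability space that has a linear lifting but no lifting; this answers a question of Fremlin.
The space is compact, the measure is defined on its Baire sets, and the linear lifting takes continuous values.
For every linear lifting of this space there is a point at which the measurable sets receive all densities between \( 0 \) and \( 1 \).
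Every probability algebra of large enough Maharam type is the measure algebra of a space with a linear lifting and no lifting.
If there is a medial limit, another example is the coin-tossing measure on a large power \( \pre{\kappa}{2} \), restricted to the cylinders over universally measurable sets.
\end{abstract}
\maketitle

\section{Statement of the main results}
The density function \( \density_A \) of a measurable subset \( A \) of \( \R^n \), or of the Cantor space, is the limit of the relative measure of \( A \) in small balls.
It depends only on the class \( \eq{A} \) in the measure algebra, and by Lebesgue's theorem it agrees almost everywhere with the characteristic function \( \chi_A \).
Andretta, Camerlo, and Costantini~\cite{ACC} distinguish two kinds of exceptional points: the blurry ones, where the limit does not exist, and the sharp ones, where it lies strictly between \( 0 \) and \( 1 \).
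They prove that the blurry points of a generic subset of the Cantor space form a \( \boldsymbol{\Sigma}^0_3 \)-complete set, and that a subset of \( \R^n \) which is neither null nor conull and has no blurry points must have points of density \( 1/2 \).
So in Euclidean space the absence of one kind of exceptional point forces the presence of the other.
This paper is about the same alternative when balls are abandoned, and any additive and measurable rule for computing densities is allowed.

An additive density on a probability space \( ( X , \mathcal{S} , \mu ) \) assigns to each class \( \eq{A} \) an \( \mathcal{S} \)-measurable function \( \density_A \colon X \to [ 0 ; 1 ] \), equal to \( \chi_A \) almost everywhere, so that \( A \mapsto \density_A ( x ) \) is a finitely additive probability for every \( x \).
Such a rule has no blurry points, but it may have sharp ones.
In the usual terminology the additive densities are the \emph{linear liftings}, and those without sharp points are the \emph{liftings}.
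Thus the question is whether the sharp points can be removed once the blurry ones have been.

For complete spaces the answer is yes: liftings exist by the theorem of von Neumann and Maharam~\cite{vN,Mah}, and A.~and C.~Ionescu Tulcea showed how to turn a linear lifting into a lifting~\cite[Chapter III]{IT}.
Their procedure changes functions on null sets without any control, so it needs completeness.
Without completeness there is still a lower density~\cite{GW}, and under \( \mathsf{CH} \) there is a lifting as long as the measure algebra has size at most \( \aleph_2 \), by a theorem of Mokobodzki~\cite{Mok}, \cite[535E]{Fre5}.
In the other direction, Shelah~\cite{She} produced a model where Lebesgue measure on the Borel sets has no lifting, Burke and Just~\cite{BJ} treated uncountable products, and Burke and Shelah~\cite{BS} produced a model where Lebesgue measure on the Borel sets has no linear lifting either.
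These results do not separate the two notions.
Whether some probability space has a linear lifting but no lifting is one of the problems in~\cite[535Z]{Fre5}.

We show that such spaces exist, with no assumption beyond \( \mathsf{ZFC} \).
Let \( \vartheta = ( 2^{\cont^+} )^+ \), where \( \cont = 2^{\aleph_0} \), and let \( \kappa \geq \vartheta \).
The compact space of all finitely additive probabilities on the measure algebra of \( \pre{\kappa}{2} \) carries a natural Baire measure, and a linear lifting with continuous values.
Theorem~\ref{thm:main} says that for \emph{every} additive density on this space there is a point \( z \) such that \( A \mapsto \density_A ( z ) \) attains all values in \( [ 0 ; 1 ] \).
In particular the value \( 1/2 \) cannot be avoided, and there is no lifting.
It follows that every probability algebra of Maharam type at least \( \vartheta \) is the measure algebra of a space with a linear lifting and no lifting (Corollary~\ref{cor:alltypes}).
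If there is a medial limit, as happens under \( \mathsf{CH} \) or Martin's axiom, there is an example on \( \pre{\kappa}{2} \) itself, with an additive density obtained by iterating generalized Lebesgue densities (Theorem~\ref{thm:cylinders}).

The obstruction comes from two infinite groups of coordinates, each used to test the other.
Its last step is a quantitative form of Sierpi\'nski's argument that a nonprincipal ultrafilter is not measurable.
The two groups are found by the counting familiar from polarized partition relations, together with the free set theorem.
The use of medial limits to obtain universally measurable linear liftings is due to Mokobodzki~\cite{Mey}.
In \( \mathsf{ZFC} \) we replace the medial limit by convex combinations, which are chosen after the density and the two groups have been fixed.

Section~\ref{sec:preliminaries} fixes the notation and states the tools that we need.
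The obstruction is isolated in Section~\ref{sec:tests}.
It is applied to universally measurable cylinders in Section~\ref{sec:cylinders}, and to the space of finitely additive probabilities in Section~\ref{sec:means}; neither of these two sections depends on the other.

\section{Notation and preliminaries}\label{sec:preliminaries}
We write \( \pre{J}{I} \) for the set of functions from \( J \) to \( I \), and \( \lh \sigma \) for the length of a finite sequence \( \sigma \).
Binary sequences are added coordinatewise modulo \( 2 \).

\subsection{Means}
Probability spaces \( ( X , \mathcal{S} , \mu ) \) are not assumed to be complete, and a function on \( X \) is called measurable if it is \( \mathcal{S} \)-measurable.
The measure algebra is denoted by \( \MALG ( X , \mu ) \), and the class of \( A \in \mathcal{S} \) by \( \eq{A} \).

A \markdef{mean} on a boolean algebra \( \alg \) is a finitely additive \( \pi \colon \alg \to [ 0 ; 1 ] \) with \( \pi ( 1 ) = 1 \).
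It is \markdef{strongly continuous} if for each \( \varepsilon > 0 \) there is a finite partition of \( 1 \) into elements of mean at most \( \varepsilon \).
The next fact is well known.

\begin{lemma}\label{lem:allvalues}
A strongly continuous mean on a \( \sigma \)-complete boolean algebra attains every value in \( [ 0 ; 1 ] \).
\end{lemma}

\begin{proof}
Fix \( r \in [ 0 ; 1 ] \) and start with \( a_0 = 0 \), \( b_0 = 1 \).
Given \( a_n \leq b_n \) with \( \pi ( a_n ) \leq r \leq \pi ( b_n ) \), cut \( b_n \setminus a_n \) into finitely many pieces of mean at most \( 2^{-n} \), and add them to \( a_n \) one at a time.
Two consecutive stages give \( a_n \leq a_{n+1} \leq b_{n+1} \leq b_n \) with \( \pi ( a_{n+1} ) \leq r \leq \pi ( b_{n+1} ) \leq \pi ( a_{n+1} ) + 2^{-n} \).
Then \( \pi ( \sup_n a_n ) = r \).
\end{proof}

\subsection{Densities and liftings}
\begin{definition}
An \markdef{additive density} on \( ( X , \mathcal{S} , \mu ) \) is a family \( \density \) of measurable functions \( \density_a \colon X \to [ 0 ; 1 ] \), for \( a \in \MALG ( X , \mu ) \), such that
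\begin{itemize}
\item \( \density_{\eq{A}} = \chi_A \) almost everywhere, for each \( A \in \mathcal{S} \),
\item the map \( \density ( x ) \colon a \mapsto \density_a ( x ) \) is a mean, for each \( x \in X \).
\end{itemize}
\end{definition}

A \markdef{linear lifting} is a positive linear map \( \rho \) from \( L^\infty ( \mu ) \) to the bounded measurable functions on \( X \) such that \( \rho ( 1 ) = 1 \) and \( \rho ( f ) \) is a representative of \( f \).
Its restriction to characteristic functions is an additive density.
Conversely, an additive density extends to a unique linear lifting, since simple functions are dense in \( L^\infty ( \mu ) \).

A \markdef{lifting} is a boolean homomorphism \( \MALG ( X , \mu ) \to \mathcal{S} \) that picks a representative from each class.
Passing to characteristic functions, it is the same as an additive density all of whose values are \( 0 \) or \( 1 \).

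\subsection{Products}
A set of coordinates \( S \subseteq \kappa \) \markdef{supports} a subset of \( \pre{\kappa}{2} \), or a function on \( \pre{\kappa}{2} \), if membership in the set, or the value of the function, is determined by \( x \restriction S \).
Every Baire set has a countable support.
From now on \( \mu \) is the coin-tossing measure on the Baire subsets of \( \pre{\kappa}{2} \), unless stated otherwise, and \( \alg_\kappa \) is its measure algebra.
For \( \alpha < \kappa \) let \( e_\alpha \in \alg_\kappa \) be the class of \( \setof{x}{x ( \alpha ) = 1} \).
If \( J \subseteq \kappa \) is finite, \( \mu ( \cdot \mid x \restriction J ) \) is the measure conditioned on the cylinder determined by \( x \restriction J \); it is a mean on \( \alg_\kappa \).

\subsection{Three tools}
We use two classical theorems of infinite combinatorics.
\begin{itemize}[leftmargin=1pc]
\item
The \markdef{\( \Delta \)-system lemma}~\cite[Theorem II.1.6]{Kun}: if \( \lambda^{\aleph_0} = \lambda \) is infinite, then among \( \lambda^+ \) countable sets there are \( \lambda^+ \) any two of which have the same intersection.
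\item
The \markdef{free set theorem}~\cite{Haj}: if \( \lambda < | H | \) is an infinite cardinal and \( T ( \eta ) \) is a set of size less than \( \lambda \) for each \( \eta \in H \), then there is \( H' \subseteq H \) of size \( | H | \) such that \( \eta' \notin T ( \eta ) \) for all distinct \( \eta , \eta' \in H' \).
\end{itemize}
The third tool is a standard consequence of Mazur's theorem.

\begin{lemma}\label{lem:mazur}
Let \( g_{k,n} \), for \( k , n \in \omega \), be measurable functions from a probability space \( W \) to \( [ 0 ; 1 ] \).
There are finitely supported probability vectors \( \gamma^r = \seqof{\gamma^r_n}{n \in \omega} \), for \( r \in \omega \), such that \( \gamma^r_n = 0 \) when \( n < r \), and for every \( k \) the functions \( \sum_n \gamma^r_n g_{k,n} \) converge almost everywhere as \( r \to \infty \).
\end{lemma}

\begin{proof}
The vectors \( h_n = \seqof{2^{-k} g_{k,n}}{k \in \omega} \) are bounded in the Hilbert sum of countably many copies of \( L^2 ( W ) \), so some subsequence has a weak limit \( h \).
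For each \( r \) there is a convex combination of the \( h_n \) with \( n \geq r \) within distance \( 2^{-r} \) of \( h \).
The errors are summable, so each coordinate converges almost everywhere.
\end{proof}

\section{Blocks and tests}\label{sec:tests}
Throughout this section \( \kappa \geq \vartheta = ( 2^{\cont^+} )^+ \).
Let \( Y = \pre{\omega \times \omega}{2} \), a compact group with its Haar measure.

\subsection{Blocks}
\begin{definition}
A \markdef{system of blocks} consists of a countable \( Q \subseteq \kappa \), the \markdef{root}, and injections \( p_\xi \colon \omega \times \omega \to \kappa \setminus Q \), for \( \xi < \vartheta \), whose ranges \( P_\xi \), the \markdef{blocks}, are pairwise disjoint.
For \( x \in \pre{\kappa}{2} \) we set \( x_\xi = x \circ p_\xi \in Y \).
A \markdef{tuple} is an injection \( t \colon \omega \to \vartheta \), and two tuples are disjoint if their ranges are.
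\end{definition}

\begin{lemma}\label{lem:blocks}
Suppose a countable \( s ( \alpha ) \subseteq \kappa \) is given for each \( \alpha < \kappa \).
There is a system of blocks such that \( s ( \alpha ) \subseteq Q \cup P_\xi \) whenever \( \alpha \in P_\xi \).
\end{lemma}

\begin{proof}
For each limit ordinal \( \delta < \vartheta \) let \( S_\delta \) be the least set that contains \( I_\delta = \setof{\delta + n}{n \in \omega} \) and contains \( s ( \alpha ) \) whenever it contains \( \alpha \).
These sets are countable and the \( I_\delta \) are pairwise disjoint, so there are \( \vartheta \) distinct sets \( S_\delta \).
By the \( \Delta \)-system lemma we can keep \( \vartheta \) of them, any two of which meet in the same set \( Q \).
Discard the countably many \( \delta \) for which \( I_\delta \) meets \( Q \).
The remaining sets \( S_\delta \setminus Q \) are infinite and pairwise disjoint; take them as blocks.
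\end{proof}

The size of \( \vartheta \) is dictated by the next lemma, which provides two tuples, each homogeneous and free over the other.

\begin{lemma}\label{lem:mutual}
Suppose that to each tuple \( t \) and each \( \eta \in \vartheta \setminus \ran t \) are assigned a color \( \col ( t , \eta ) \), taken from a set of size \( \cont \), and a countable set \( T ( t , \eta ) \subseteq \vartheta \).
Then there are disjoint tuples \( t , t' \) such that for all \( i \neq j \)
\begin{subequations}
\begin{align}
\col ( t , t' ( i ) ) & = \col ( t , t' ( j ) ) , & t' ( j ) & \notin T ( t , t' ( i ) ) , \label{eq:mutual-a}
\\
\col ( t' , t ( i ) ) & = \col ( t' , t ( j ) ) , & t ( j ) & \notin T ( t' , t ( i ) ) . \label{eq:mutual-b}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Let \( \mathcal{T} \) be the set of tuples with range contained in \( \cont^+ \); it has size \( \cont^+ \).
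Each \( \eta \in \vartheta \setminus \cont^+ \) determines a function \( t \mapsto \col ( t , \eta ) \) on \( \mathcal{T} \).
There are only \( 2^{\cont^+} \) such functions, so the same one is determined by all \( \eta \) in a set \( H \) of size \( \vartheta \).
The sets \( \bigcup_{t \in \mathcal{T}} T ( t , \eta ) \) have size less than \( \cont^{++} \), and \( \cont^{++} < \vartheta \).
By the free set theorem there is a tuple \( t' \) with range in \( H \) such that~\eqref{eq:mutual-a} holds for \emph{every} \( t \in \mathcal{T} \).

With \( t' \) fixed, the map \( \xi \mapsto \col ( t' , \xi ) \) is constant on a subset of \( \cont^+ \) of size \( \cont^+ \).
The sets \( T ( t' , \xi ) \) are countable and \( \aleph_1 < \cont^+ \), so a second application of the free set theorem yields \( t \in \mathcal{T} \) satisfying~\eqref{eq:mutual-b}.
\end{proof}

\subsection{Tests}
Fix a system of blocks.
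Let \( \seqof{\sigma_i}{i \geq 1} \) list the finite binary sequences, each infinitely often.
Define \( v_i \in Y \) by \( v_0 = 0 \) and, for \( i \geq 1 \),
\[
v_i ( k , j ) =
\begin{cases}
\sigma_i ( j ) & \text{if \( k \geq i \) and \( j < \lh \sigma_i \),}
\\
0 & \text{otherwise.}
\end{cases}
\]
Thus \( v_i \to 0 \) in \( Y \), although all but finitely many rows of \( v_i \) begin with \( \sigma_i \).

For a tuple \( t \) and \( \ell \in \omega \) let
\[
R^t_\ell = \setof{x \in \pre{\kappa}{2}}{\forall i , k , j \leq \ell \, ( x_{t ( i )} ( k , j ) = x_{t ( 0 )} ( k , j ) + v_i ( k , j ) )} .
\]
These clopen sets decrease with \( \ell \), the first is the whole space, and their intersection is null.
The \markdef{level} \( \ell_t ( x ) \) is the largest \( \ell \) with \( x \in R^t_\ell \); on the null set where there is no largest one, let it be \( 0 \).
For \( \eta \in \vartheta \setminus \ran t \) and \( \sigma \in \pre{< \omega}{2} \), the \markdef{test} \( a^{t , \eta}_\sigma \in \alg_\kappa \) is the class of
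\[
\setof{x \in \pre{\kappa}{2}}{\forall j < \lh \sigma \, ( x_\eta ( \ell_t ( x ) , j ) = \sigma ( j ) )} .
\]
For each \( N \), the tests \( a^{t , \eta}_\sigma \) with \( \sigma \in \pre{N}{2} \) form a partition of \( 1 \).

We are going to look at points that belong to \( R^t_\ell \) for all \( \ell \).
They are parametrized by
\[
W = \pre{Q}{2} \times Y \times Y ,
\]
endowed with the completed product measure.
For \( w = ( q , y , y' ) \in W \) let
\[
w^i = ( q , y , y' + v_i ) , \qquad \bar{w} = ( q , y' , y ) , \qquad \bar{w}^i = ( q , y' , y + v_i ) .
\]
These three maps preserve the measure, and \( w^0 = w \).
Given a tuple \( t \) and \( \eta \notin \ran t \), let \( u^{t , \eta} ( w ) \) be the point \( x \in \pre{\kappa}{2} \) such that
\[
x \restriction Q = q , \qquad x_{t ( j )} = y + v_j \quad ( j \in \omega ) , \qquad x_\eta = y' ,
\]
all other coordinates being \( 0 \).
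Given disjoint tuples \( t , t' \), let \( x^w \) be the point \( x \) such that
\[
x \restriction Q = q , \qquad x_{t ( j )} = y + v_j , \qquad x_{t' ( j )} = y' + v_j \quad ( j \in \omega ) ,
\]
again with all other coordinates \( 0 \).
The following are immediate from the definitions.
\begin{enumerate}[label={\upshape (P\arabic*)}, leftmargin=3pc]
\item\label{P1}
If \( \xi \in \ran t \cup \ran t' \), then \( x^w \restriction ( Q \cup P_\xi ) \) is distributed according to the coin-tossing measure.
\item\label{P2}
The point \( x^w \) agrees with \( u^{t , t' ( i )} ( w^i ) \) outside \( \bigcup_{j \neq i} P_{t' ( j )} \), and with \( u^{t' , t ( i )} ( \bar{w}^i ) \) outside \( \bigcup_{j \neq i} P_{t ( j )} \).
\end{enumerate}

\begin{proposition}\label{prop:key}
Let \( t , t' \) be disjoint tuples, and let \( \pi_w \) be a mean on \( \alg_\kappa \) for each \( w \in W \).
Suppose there are measurable functions \( F_\sigma , F'_\sigma \colon W \to [ 0 ; 1 ] \), for \( \sigma \in \pre{< \omega}{2} \), such that for almost every \( w \)
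\begin{enumerate-(i)}
\item\label{key-i}
\( \pi_w ( e_\alpha ) = x^w ( \alpha ) \) whenever \( \alpha \in P_\xi \) and \( \xi \in \ran t \cup \ran t' \),
\item\label{key-ii}
\( \pi_w ( a^{t , t' ( i )}_\sigma ) = F_\sigma ( w^i ) \) and \( \pi_w ( a^{t' , t ( i )}_\sigma ) = F'_\sigma ( \bar{w}^i ) \) for all \( i \) and \( \sigma \).
\end{enumerate-(i)}
Then \( \pi_w \) is strongly continuous for almost every \( w \).
\end{proposition}

The idea is that \( \pi_w \) considers both levels infinite, and the smaller of the two reads the other tuple at a row where its blocks are still correlated.

\begin{proof}
Let \( b \) and \( b' \) be the classes of \( \setof{x}{\ell_t ( x ) \leq \ell_{t'} ( x )} \) and \( \setof{x}{\ell_{t'} ( x ) \leq \ell_t ( x )} \), so that \( b \vee b' = 1 \).
Write \( a_\sigma \) for \( a^{t , t' ( 0 )}_\sigma \).

\begin{claim}\label{cl:shift}
For almost every \( w \), if \( \sigma , \tau \in \pre{N}{2} \) and \( \sigma_i = \tau \), then \( \pi_w ( b \wedge a_\sigma ) \leq F_{\sigma + \tau} ( w^i ) \).
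\end{claim}

\begin{proof}
Let \( M = \max ( i , N ) \).
Suppose \( M \leq \ell_t ( x ) \leq \ell_{t'} ( x ) \) and put \( \ell = \ell_t ( x ) \).
Then \( x \in R^{t'}_\ell \), and since \( i , N \leq \ell \) we have
\[
x_{t' ( i )} ( \ell , j ) = x_{t' ( 0 )} ( \ell , j ) + \tau ( j ) \qquad ( j < N ) .
\]
Hence in \( \alg_\kappa \)
\[
\eq{R^t_M} \wedge b \wedge a_\sigma \leq a^{t , t' ( i )}_{\sigma + \tau} .
\]
The set \( R^t_M \) contains \( x^w \) and is supported by finitely many coordinates in the blocks listed by \( t \).
By~\ref{key-i} the cylinder that \( x^w \) determines on these coordinates has mean \( 1 \), so \( \pi_w ( \eq{R^t_M} ) = 1 \).
Now apply~\ref{key-ii}.
\end{proof}

\begin{claim}\label{cl:small}
For almost every \( w \) and all \( \sigma \in \pre{< \omega}{2} \), \( \pi_w ( b \wedge a_\sigma ) \leq 2^{- \lh \sigma} \).
\end{claim}

\begin{proof}
Fix \( \sigma , \tau \in \pre{N}{2} \).
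Translation is continuous in \( L^1 ( W ) \) and \( v_i \to 0 \), so the functions \( w \mapsto F_{\sigma + \tau} ( w^i ) \) converge to \( F_{\sigma + \tau} \) in \( L^1 ( W ) \).
As \( \sigma_i = \tau \) for infinitely many \( i \), they converge almost everywhere along some sequence of such \( i \).
By Claim~\ref{cl:shift} and by~\ref{key-ii} with \( i = 0 \),
\[
\pi_w ( b \wedge a_\sigma ) \leq F_{\sigma + \tau} ( w ) = \pi_w ( a_{\sigma + \tau} )
\]
for almost every \( w \).
Summing over \( \tau \in \pre{N}{2} \) gives \( 2^N \pi_w ( b \wedge a_\sigma ) \leq 1 \).
\end{proof}

Thus for almost every \( w \) and every \( N \), the element \( b \) splits into \( 2^N \) pieces of mean at most \( 2^{-N} \).
The hypotheses are unchanged if we exchange \( t \) with \( t' \), \( F \) with \( F' \), and \( w \) with \( \bar{w} \).
So the same holds for \( b' \), and \( \pi_w \) is strongly continuous.
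\end{proof}

\section{Cylinders over universally measurable sets}\label{sec:cylinders}
A subset of a Polish space is \markdef{universally measurable} if it is measurable for the completion of every Borel probability.
Universally measurable maps between Polish spaces are closed under composition.
Let \( \mathcal{U}_\kappa \) be the \( \sigma \)-algebra of all sets \( \setof{x \in \pre{\kappa}{2}}{x \restriction S \in E} \), where \( S \subseteq \kappa \) is countable and \( E \subseteq \pre{S}{2} \) is universally measurable.
The coin-tossing measure extends to \( \mathcal{U}_\kappa \), with the same measure algebra \( \alg_\kappa \).
The \( \mathcal{U}_\kappa \)-measurable functions are the universally measurable functions of \( x \restriction S \), with \( S \) countable.

All we require of a \markdef{medial limit} is that it be a positive linear functional \( m \) on \( \ell^\infty \) which extends the ordinary limit and is universally measurable on \( \pre{\omega}{[ 0 ; 1 ]} \).
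Medial limits exist under \( \mathsf{CH} \)~\cite{Mey} and under Martin's axiom~\cite{Nor}, but their existence is not provable in \( \mathsf{ZFC} \)~\cite{Lar}.

\begin{theorem}\label{thm:cylinders}
Consider the space \( ( \pre{\kappa}{2} , \mathcal{U}_\kappa , \mu ) \).
\begin{enumerate-(a)}
\item\label{cyl-a}
If there is a medial limit, then this space has a linear lifting.
\item\label{cyl-b}
If \( \kappa \geq \vartheta \), then for every additive density \( \density \) on it there is a point \( x \) such that \( \density ( x ) \) attains all values in \( [ 0 ; 1 ] \).
In particular it has no lifting.
\end{enumerate-(a)}
\end{theorem}

\begin{proof}
\ref{cyl-a}
We run the usual recursion from the proof of the lifting theorem, with a medial limit \( m \) in place of an ultrafilter.
For \( \alpha \leq \kappa \) let \( L_\alpha \) be the space of all \( f \in L^\infty ( \mu ) \) with a representative supported by a countable subset of \( \alpha \).
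We define positive linear maps \( \rho_\alpha \) on \( L_\alpha \), each extending the earlier ones, so that \( \rho_\alpha ( 1 ) = 1 \) and the following holds: if \( f \) has a representative supported by a countable \( S \subseteq \alpha \), then \( \rho_\alpha ( f ) \) is a representative of \( f \) and a universally measurable function of \( x \restriction S \).
Then \( \rho_\kappa \) is the required linear lifting.

The space \( L_0 \) consists of the constants, and there is nothing to choose.
Each \( f \in L_{\alpha + 1} \) can be written in a unique way as \( ( 1 - x ( \alpha ) ) f_0 + x ( \alpha ) f_1 \) with \( f_0 , f_1 \in L_\alpha \), and we set
\[
\rho_{\alpha + 1} ( f ) ( x ) = \rho_\alpha ( f_{x ( \alpha )} ) ( x ) .
\]
If \( S \) supports \( f \), then \( S \setminus \{ \alpha \} \) supports \( f_0 \) and \( f_1 \), and \( f_0 = f_1 \) when \( \alpha \notin S \); so the requirement is preserved.
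If \( \alpha \) has uncountable cofinality, then \( L_\alpha = \bigcup_{\beta < \alpha} L_\beta \) and we take the union of the \( \rho_\beta \).

If \( \alpha \) has cofinality \( \omega \), fix \( \alpha_n \) increasing to \( \alpha \).
Let \( f_n \) be the conditional expectation of \( f \) given the coordinates below \( \alpha_n \), and set
\[
\rho_\alpha ( f ) ( x ) = m \bigl ( \seqof{\rho_{\alpha_n} ( f_n ) ( x )}{n \in \omega} \bigr ) .
\]
This map is positive and linear, and it extends the earlier ones.
If \( S \) supports \( f \) then \( S \cap \alpha_n \) supports \( f_n \), so \( \rho_\alpha ( f ) \) is a universally measurable function of \( x \restriction S \).
It equals \( f \) almost everywhere by the martingale convergence theorem.

\smallskip

\ref{cyl-b}
For \( a \in \alg_\kappa \) fix a countable support \( S ( a ) \) of the function \( \density_a \), and apply Lemma~\ref{lem:blocks} to \( s ( \alpha ) = S ( e_\alpha ) \).
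For a tuple \( t \) and \( \eta \notin \ran t \) let
\[
F^{t , \eta}_\sigma ( w ) = \density_a ( u^{t , \eta} ( w ) ) , \quad \text{where } a = a^{t , \eta}_\sigma .
\]
This is a universally measurable function composed with a continuous one, so it is measurable on \( W \).
Let \( \col ( t , \eta ) \) be the sequence of the classes of the \( F^{t , \eta}_\sigma \) in \( L^\infty ( W ) \); there are \( \cont \) possible colors.
Let \( T ( t , \eta ) \) be the set of all \( \xi \) such that \( P_\xi \) meets \( S ( a^{t , \eta}_\sigma ) \) for some \( \sigma \).
Take \( t , t' \) as in Lemma~\ref{lem:mutual}, and let \( \pi_w = \density ( x^w ) \).

If \( \alpha \in P_\xi \), then \( \setof{x}{\density_{e_\alpha} ( x ) \neq x ( \alpha )} \) is a null set supported by \( Q \cup P_\xi \).
By~\ref{P1}, condition~\ref{key-i} of Proposition~\ref{prop:key} holds.
By~\eqref{eq:mutual-a} the support of the function \( \density_a \), for \( a = a^{t , t' ( i )}_\sigma \), misses the blocks \( P_{t' ( j )} \) with \( j \neq i \).
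So~\ref{P2} and the equality of the colors give
\[
\pi_w ( a^{t , t' ( i )}_\sigma ) = F^{t , t' ( i )}_\sigma ( w^i ) = F^{t , t' ( 0 )}_\sigma ( w^i )
\]
for almost every \( w \).
The other half of~\ref{key-ii} follows in the same way from~\eqref{eq:mutual-b}.
Therefore some \( \density ( x^w ) \) is strongly continuous, and Lemma~\ref{lem:allvalues} applies.
\end{proof}

\begin{remark}
When \( \kappa = \omega \) and \( \alpha_n = n \), the density built in~\ref{cyl-a} is the medial limit of the ratios \( \mu ( A \mid x \restriction n ) \).
It agrees with the Lebesgue density of \( A \) in the Cantor space at every point which is not blurry.
\end{remark}

\section{The space of means}\label{sec:means}
\subsection{A canonical additive density}
Let \( \alg \) be the measure algebra of an arbitrary probability space \( ( X , \mathcal{S} , \mu ) \).
The \markdef{space of means} \( Z ( \alg ) \) is the set of all means on \( \alg \), a compact subset of \( \pre{\alg}{[ 0 ; 1 ]} \).
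Its Baire \( \sigma \)-algebra \( \Sigma \) is generated by the coordinate functions \( z \mapsto z ( a ) \).
Hence every \( E \in \Sigma \) has a description
\[
E = \setof{z}{\seqof{z ( \eq{B_k} )}{k \in \omega} \in C} ,
\]
with \( B_k \in \mathcal{S} \) and \( C \subseteq \pre{\omega}{[ 0 ; 1 ]} \) Borel.
Let \( h ( E ) \in \alg \) be the class of
\begin{equation}\label{eq:h}
\setof{x \in X}{\seqof{\chi_{B_k} ( x )}{k \in \omega} \in C} .
\end{equation}

\begin{lemma}\label{lem:canonical}
The map \( h \colon \Sigma \to \alg \) is a well-defined surjective \( \sigma \)-homomorphism.
Thus \( \nu ( E ) = \mu ( h ( E ) ) \) is a probability on \( \Sigma \), and \( h \) identifies its measure algebra with \( \alg \).
The coordinate functions form an additive density on \( ( Z ( \alg ) , \Sigma , \nu ) \), and the associated linear lifting takes continuous values.
\end{lemma}

\begin{proof}
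Consider countably many descriptions.
The sets \( B_k \) that occur in them generate a countable algebra of sets \( \mathcal{S}_0 \).
If \( x \) lies in no null member of \( \mathcal{S}_0 \), as is true for almost every \( x \), then \( \eq{B} \mapsto \chi_B ( x ) \), for \( B \in \mathcal{S}_0 \), is a two-valued mean on a subalgebra of \( \alg \).
Extend it to a two-valued \( z_x \in Z ( \alg ) \).
For each of the given descriptions, \( x \) belongs to the set~\eqref{eq:h} just in case \( z_x \in E \).
It follows that \( h ( E ) \) is independent of the description, and that \( h \) preserves complements and countable unions.

The sets \( \setof{z}{z ( a ) = 1} \) and \( \setof{z}{z ( a ) = 0} \) are sent to \( a \) and to its complement.
So \( h \) is onto, and if \( h ( E ) = a \) then \( z ( a ) = \chi_E ( z ) \) for almost every \( z \).
Each \( z \) is a mean by definition, so the coordinate functions form an additive density.
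The values of its linear lifting are uniform limits of linear combinations of coordinate functions, hence they are continuous.
\end{proof}

\subsection{Sharp points cannot be removed}
\begin{theorem}\label{thm:main}
Let \( \kappa \geq \vartheta \).
The probability space \( ( Z ( \alg_\kappa ) , \Sigma , \nu ) \) has a linear lifting.
For every additive density \( \density \) on it there is a point \( z \) such that \( \density ( z ) \) attains all values in \( [ 0 ; 1 ] \).
In particular this space has no lifting.
\end{theorem}

The points \( x^w \) of Section~\ref{sec:tests} do not belong to \( Z ( \alg_\kappa ) \).
We replace each of them by a mean \( z_w \), a limit of averages over small neighborhoods of \( x^w \).
A medial limit would make \( z_w ( a ) \) measurable in \( w \) for all \( a \) at once.
But \( \density \) is given first, and only countably many \( a \) matter, so Lemma~\ref{lem:mazur} is enough.

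\begin{proof}
The linear lifting is provided by Lemma~\ref{lem:canonical}.
Let \( \density \) be any additive density.
Since \( \density_a \) is \( \Sigma \)-measurable, for each \( a \in \alg_\kappa \) we can fix Baire sets \( B_{a,k} \subseteq \pre{\kappa}{2} \) and a Borel function \( \Gamma_a \colon \pre{\omega}{[ 0 ; 1 ]} \to [ 0 ; 1 ] \) such that
\begin{equation}\label{eq:Gamma}
\density_a ( z ) = \Gamma_a \bigl ( \seqof{z ( \eq{B_{a,k}} )}{k \in \omega} \bigr ) \quad \text{for all } z \in Z ( \alg_\kappa ) .
\end{equation}
Let \( S ( a ) \) be a countable set supporting all the \( B_{a,k} \).
The set \( \setof{z}{\density_{e_\alpha} ( z ) \neq z ( e_\alpha )} \) is \( \nu \)-null, so by the definition of \( h \)
\begin{equation}\label{eq:generic}
\Gamma_{e_\alpha} \bigl ( \seqof{\chi_{B_{e_\alpha , k}} ( x )}{k \in \omega} \bigr ) = x ( \alpha ) \quad \text{for \( \mu \)-almost every } x .
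\end{equation}
Apply Lemma~\ref{lem:blocks} to \( s ( \alpha ) = S ( e_\alpha ) \).
Fix finite sets \( Q_n \) increasing to the root \( Q \), and let \( P_{\xi , n} \) be the image of \( n \times n \) under \( p_\xi \).

\smallskip

\paragraph{\bfseries The choice of the tuples.}
For a tuple \( t \) and \( \eta \notin \ran t \) let
\[
J^{t , \eta}_n = Q_n \cup P_{\eta , n} \cup \bigcup_{j < n} P_{t ( j ) , n} ,
\]
and, writing \( a = a^{t , \eta}_\sigma \), let
\[
\Gamma^{t , \eta}_\sigma = \Gamma_a , \qquad g^{t , \eta}_{\sigma , k , n} ( w ) = \mu \bigl ( B_{a,k} \mid u^{t , \eta} ( w ) \restriction J^{t , \eta}_n \bigr ) .
\]
The color \( \col ( t , \eta ) \) is the indexed family of all these functions, as \( \sigma , k , n \) vary.
Each \( \Gamma^{t , \eta}_\sigma \) is Borel and each \( g^{t , \eta}_{\sigma , k , n} \) is continuous on \( W \), so there are \( \cont \) possible colors.
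Let \( T ( t , \eta ) \) be the set of all \( \xi \) such that \( P_\xi \) meets \( S ( a^{t , \eta}_\sigma ) \) for some \( \sigma \).

Take \( t , t' \) as in Lemma~\ref{lem:mutual}.
The functions that make up \( \col ( t , t' ( i ) ) \) do not depend on \( i \); call them \( \Gamma_\sigma \) and \( g_{\sigma , k , n} \).
Likewise, let \( \Gamma'_\sigma \) and \( g'_{\sigma , k , n} \) be the functions that make up \( \col ( t' , t ( i ) ) \).

\smallskip

\paragraph{\bfseries The choice of the points.}
Apply Lemma~\ref{lem:mazur} to the countably many sequences \( \seqof{g_{\sigma , k , n}}{n \in \omega} \) and \( \seqof{g'_{\sigma , k , n}}{n \in \omega} \).
We get weights \( \gamma^r \) and Borel functions \( G_{\sigma , k} , G'_{\sigma , k} \colon W \to [ 0 ; 1 ] \) such that almost everywhere
\begin{equation}\label{eq:limits}
\lim_r \sum_n \gamma^r_n g_{\sigma , k , n} = G_{\sigma , k} , \qquad \lim_r \sum_n \gamma^r_n g'_{\sigma , k , n} = G'_{\sigma , k} .
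\end{equation}
Let
\[
J_n = Q_n \cup \bigcup_{j < n} \bigl ( P_{t ( j ) , n} \cup P_{t' ( j ) , n} \bigr ) , \qquad z^n_w = \mu ( \cdot \mid x^w \restriction J_n ) \in Z ( \alg_\kappa ) .
\]
As \( Z ( \alg_\kappa ) \) is convex and compact, for each \( w \) we can choose a cluster point \( z_w \) of the sequence \( \seqof{\sum_n \gamma^r_n z^n_w}{r \in \omega} \).
Note that \( z_w ( a ) = \lim_r \sum_n \gamma^r_n z^n_w ( a ) \) whenever this limit exists.
Let \( \pi_w = \density ( z_w ) \).

\smallskip

\paragraph{\bfseries Checking the hypotheses of Proposition~\ref{prop:key}.}
There are two things to verify.

\begin{claim}
Condition~\ref{key-i} holds for almost every \( w \).
\end{claim}

\begin{proof}
Let \( \xi \in \ran t \cup \ran t' \) and \( \alpha \in P_\xi \).
Each \( B = B_{e_\alpha , k} \) is supported by \( Q \cup P_\xi \), so
\[
z^n_w ( \eq{B} ) = \mu \bigl ( B \mid x^w \restriction ( J_n \cap ( Q \cup P_\xi ) ) \bigr ) .
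\]
The finite sets \( J_n \cap ( Q \cup P_\xi ) \) increase to \( Q \cup P_\xi \).
By~\ref{P1} and the martingale convergence theorem, \( z^n_w ( \eq{B} ) \to \chi_B ( x^w ) \) for almost every \( w \).
Since \( \gamma^r \) is concentrated on \( n \geq r \), it follows that \( z_w ( \eq{B} ) = \chi_B ( x^w ) \) for these \( w \).
The null set where~\eqref{eq:generic} fails is also supported by \( Q \cup P_\xi \), so it contains \( x^w \) only for a null set of \( w \).
Now~\eqref{eq:Gamma} gives \( \density_{e_\alpha} ( z_w ) = x^w ( \alpha ) \) almost everywhere, and there are only countably many \( \alpha \) to consider.
\end{proof}

\begin{claim}
Condition~\ref{key-ii} holds for almost every \( w \), with
\[
F_\sigma ( w ) = \Gamma_\sigma \bigl ( \seqof{G_{\sigma , k} ( w )}{k \in \omega} \bigr ) , \qquad F'_\sigma ( w ) = \Gamma'_\sigma \bigl ( \seqof{G'_{\sigma , k} ( w )}{k \in \omega} \bigr ) .
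\]
\end{claim}

\begin{proof}
Fix \( i \) and \( \sigma \), and let \( a = a^{t , t' ( i )}_\sigma \).
If \( n > i \) then \( J^{t , t' ( i )}_n \subseteq J_n \), and the remaining coordinates of \( J_n \) lie in the blocks \( P_{t' ( j )} \) with \( j \neq i \).
By~\eqref{eq:mutual-a} these blocks miss \( S ( a ) \), so conditioning on them does not affect the measure of \( B_{a,k} \).
Together with~\ref{P2} this gives, for all \( w \),
\[
z^n_w ( \eq{B_{a,k}} ) = g_{\sigma , k , n} ( w^i ) \qquad ( n > i ) .
\]
The map \( w \mapsto w^i \) preserves the measure, so by~\eqref{eq:limits} we have \( z_w ( \eq{B_{a,k}} ) = G_{\sigma , k} ( w^i ) \) for all \( k \) and almost every \( w \).
As \( \Gamma_a = \Gamma_\sigma \), equation~\eqref{eq:Gamma} yields \( \density_a ( z_w ) = F_\sigma ( w^i ) \).
The same argument, with~\eqref{eq:mutual-b} and \( \bar{w}^i \), takes care of the tests \( a^{t' , t ( i )}_\sigma \).
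\end{proof}

By Proposition~\ref{prop:key} the mean \( \density ( z_w ) \) is strongly continuous for some \( w \), and by Lemma~\ref{lem:allvalues} it attains every value in \( [ 0 ; 1 ] \).
\end{proof}

\subsection{Consequences}
\begin{corollary}\label{cor:alltypes}
If a probability algebra \( \alg \) has Maharam type at least \( \vartheta \), then \( Z ( \alg ) \) has a linear lifting and no lifting.
\end{corollary}

\begin{proof}
By Maharam's theorem~\cite[332B]{Fre3} there is a countable partition of \( 1 \) into atoms and elements below which \( \alg \) is isomorphic, after normalization, to some \( \alg_\kappa \).
Since \( \vartheta \) is regular and uncountable, \( \kappa \geq \vartheta \) for one of these elements, say \( c \).
The set \( Z_c = \setof{z}{z ( c ) = 1} \) is measurable and \( h ( Z_c ) = c \); with the normalized measure it is a copy of \( Z ( \alg_\kappa ) \).

Suppose \( \density \) is a two-valued additive density on \( Z ( \alg ) \).
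Fix a two-valued mean \( \pi \) on \( \alg \) with \( \pi ( c ) = 1 \).
For \( a \leq c \) and \( z \in Z_c \), let \( \density'_a ( z ) = \density_a ( z ) \) if \( \density_c ( z ) = 1 \), and \( \density'_a ( z ) = \pi ( a ) \) otherwise.
The second case occurs on a measurable null subset of \( Z_c \), so \( \density' \) is a two-valued additive density on \( Z_c \), against Theorem~\ref{thm:main}.
\end{proof}

For complete spaces one can obtain a lifting as an extreme point of a compact convex set of linear liftings~\cite{IT}.
The next result shows where that argument breaks down.

\begin{corollary}
If \( \kappa \geq \vartheta \), the linear liftings of \( Z ( \alg_\kappa ) \) form a nonempty convex set without extreme points.
\end{corollary}

\begin{proof}
Given an additive density \( \density \) and \( b \in \alg_\kappa \), let
\[
\density^{\pm}_a = \density_a \pm ( \density_{a \wedge b} - \density_a \density_b ) .
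\]
These functions are measurable, nonnegative, additive in \( a \), equal to \( 1 \) when \( a = 1 \), and equal to \( \density_a \) almost everywhere.
So \( \density^+ \) and \( \density^- \) are additive densities with average \( \density \).
If \( \density \) were extreme, then \( \density_b = \density_b^2 \) for all \( b \), and \( \density \) would be a lifting.
\end{proof}

\begin{remarks}
\begin{enumerate-(a)}
\item
The space of means is the decisive case for a given algebra.
If \( X \) has measure algebra \( \alg \) and an additive density \( \density \), then \( x \mapsto \density ( x ) \) is a measurable map \( X \to Z ( \alg ) \), and the preimage of \( E \in \Sigma \) represents \( h ( E ) \).
So a lifting of \( Z ( \alg ) \) pulls back to a lifting of \( X \).
\item
Under \( \mathsf{GCH} \) we have \( \vartheta = \aleph_4 \), and by Mokobodzki's theorem there is no example of Maharam type at most \( \aleph_2 \).
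The argument given here does not decide whether there is one of type \( \aleph_3 \).
Nor does it decide whether it is consistent that the coin-tossing measure on the Borel subsets of the Cantor space has a linear lifting but no lifting.
\end{enumerate-(a)}
\end{remarks}

\end{document}
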